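\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,hyperref,enumerate,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FP}{\mathsf{FP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\numP}{\mathsf{\#P}}
\newcommand{\SAT}{\#\mathsf{SAT}}
\newcommand{\BIS}{\#\mathsf{BIS}}
\newcommand{\numCSP}[1]{\#\mathsf{CSP}(#1)}
\newcommand{\numMax}[1]{\#\mathsf{LocalMaxCSP}(#1)}
\newcommand{\Peaks}[1]{\#\mathsf{Peaks}(#1)}
\newcommand{\kPeaks}[1]{\#\mathsf{Peaks}_k(#1)}
\newcommand{\IM}{\mathsf{IM}_2}
\newcommand{\APeq}{\equiv_{\mathsf{AP}}}
\newcommand{\APred}{\leq_{\mathsf{AP}}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\PP}{\mathcal{P}}

\title{The complexity of counting the strict local optima\\ of valued CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

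\begin{abstract}
A \emph{peak} of a valued Constraint Satisfaction Problem (CSP) is an assignment whose value strictly decreases when any one variable is changed. We classify the complexity of counting peaks, both exactly and approximately. For finite-valued constraints we obtain a dichotomy on \emph{every} finite domain. If no instance of the constraint language has two peaks, then linear programming finds the peak whenever there is one. Otherwise counting peaks is $\numP$-complete, and approximately counting them is as hard as approximately counting the solutions of a CNF formula. The criterion is decidable, and it stays the same if any fixed number of variables may be changed at once. On the Boolean domain we also allow hard constraints, and we obtain a dichotomy for exact counting and a trichotomy for approximate counting. These contain the classification, by Goldberg and Jerrum, of counting locally maximal satisfying assignments. In contrast to that special case, counting local optima can be harder than counting all solutions.
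\end{abstract}

\section{Introduction}

A Constraint Satisfaction Problem is specified by a finite set $\Delta$ of relations on a finite domain. An instance applies relations from~$\Delta$ to tuples of variables, and $\numCSP{\Delta}$ asks how many assignments satisfy all of these constraints. On the Boolean domain, the complexity of this problem is known for every~$\Delta$.

\begin{theorem}[Creignou and Hermann~\cite{CH}; Dyer, Goldberg and Jerrum~\cite{DGJ}]
\label{thm:csp}
Let $\Delta$ be a finite set of Boolean relations. If every relation in $\Delta$ is affine then $\numCSP{\Delta}$ is in $\FP$. Otherwise it is $\numP$-complete, and we have $\numCSP{\Delta}\APeq\BIS$ if $\Delta\subseteq\IM$ and $\numCSP{\Delta}\APeq\SAT$ if not.
\end{theorem}

Here $\BIS$ is the problem of counting the independent sets of a bipartite graph, $\SAT$ is the problem of counting the solutions of a CNF formula, and $\APeq$ is equivalence under approximation-preserving reductions. The relations in $\IM$ are the conjunctions of implications and unary constraints. Section~\ref{sec:prelim} has the definitions.

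On larger domains exact counting has also been classified~\cite{Bulatov,DR}, but much less is known about approximate counting. There is a classification of the weighted problem when all unary weights are supplied for free~\cite{Conservative}. Without some such assumption, it is difficult even to fix the value of a variable, and the case of a single symmetric binary relation is already unresolved~\cite{GGJ}.

Goldberg and Jerrum~\cite{GJ} asked what happens when only \emph{locally optimal} solutions are counted. Their problem $\numMax{\Delta}$ is to count the satisfying assignments of a Boolean instance in which no single $0$ can be changed to a~$1$. Call a relation \emph{essentially monotone} if it is closed under such changes, once the positions that are always~$0$ have been deleted.

\begin{theorem}[Goldberg and Jerrum~\cite{GJ}]
\label{thm:GJ}
Let $\Delta$ be a finite set of Boolean relations. If all of its relations are essentially monotone, or all are affine, then $\numMax{\Delta}$ is in $\FP$. Otherwise $\numMax{\Delta}$ is $\numP$-complete and $\numMax{\Delta}\APeq\numCSP{\Delta}$.
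\end{theorem}

The motivation given in~\cite{GJ} is the theory of local search~\cite{JPY}, together with the discovery of Goldberg, Gysel and Lapinskas~\cite{GGL} that counting the maximal independent sets of a bipartite graph is $\SAT$-equivalent. Theorem~\ref{thm:GJ} shows no such increase in complexity. However, it concerns one domain and one objective function, the number of~$1$s. In local search the objective function is usually the interesting part of the input.

We therefore study \emph{valued} CSPs. Each constraint gives a numerical value to the tuple in its scope, and the objective is the sum of these values. A hard constraint is expressed using the value~$-\infty$. We count the \emph{peaks} of the objective, that is, its strict local maxima.

Our first result (Theorem~\ref{thm:finite}) is a dichotomy for all finite-valued languages on all finite domains. It needs no assumption about unary functions or constants. Either every instance has at most one peak, in which case that peak can be found in polynomial time, or else the number of peaks is $\NP$-hard to approximate, and so is its logarithm. One instance with two peaks is enough to make a language hard. There is no intermediate case, and there is no language for which exact counting is hard and approximate counting is easy.

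Our second result (Theorem~\ref{thm:boolean}) classifies all Boolean languages, with or without hard constraints. Theorem~\ref{thm:GJ} is a special case. The general classification also locates the boundary of the phenomenon found in~\cite{GGL}. Apart from languages with a single candidate for a peak, either the objective is so simple that the problem is one of those in Theorems~\ref{thm:csp} and~\ref{thm:GJ}, or the problem is $\SAT$-equivalent.

The hardness proofs use ties as constraints. A variable that is indifferent between its two best values rules out an assignment, and whether it is indifferent depends on its neighbours. On a large domain we cannot choose the states of our gadgets, so we use a minimality argument which makes one reduction work for all of their states together. For the algorithm, we show that a fractional peak of an instance is a true peak of another instance. Uniqueness of peaks then forces a linear programming relaxation to be exact.

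The central open question behind these classifications is whether $\BIS$ has a polynomial-time approximation scheme, and we do not settle it. Liu and Yin~\cite{LY} recently gave an algorithm that takes time $\exp(\widetilde O(n^{1/3}))$. The answer affects the middle case of Theorem~\ref{thm:boolean}, but it does not affect Theorem~\ref{thm:finite}.

\section{Notation and Preliminaries}
\label{sec:prelim}

\subsection{Peaks of valued Constraint Satisfaction Problems}

Let $D$ be a finite domain with $|D|\geq2$. A \emph{language} $\Gamma$ is a finite set of functions $f:D^r\to\mathbb{Q}\cup\{-\infty\}$, of various arities $r\geq1$. It is \emph{finite-valued} if the value $-\infty$ does not occur. The relation $\dom f$ consists of the tuples on which $f$ is finite.

An \emph{instance} has a set $V$ of variables and a list of constraints. A constraint $c$ consists of a function $f_c\in\Gamma$ and a tuple of variables, its \emph{scope}. The \emph{value} $F(\sigma)$ of an assignment $\sigma:V\to D$ is the sum, over all constraints~$c$, of $f_c$ applied to the values of the scope. We call $\sigma$ \emph{feasible} if $F(\sigma)$ is finite.

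A feasible assignment $\sigma$ is a \emph{$k$-peak} if $F(\tau)<F(\sigma)$ for every $\tau\neq\sigma$ that differs from $\sigma$ on at most $k$ variables. A \emph{peak} is a $1$-peak. The problems $\kPeaks{\Gamma}$ and $\Peaks{\Gamma}$ are to count the $k$-peaks and the peaks of a given instance. Both are in $\numP$, since $k$ is fixed.

Constraints may be repeated, and multiplying $F$ by a positive constant does not change the peaks. We may therefore give constraints positive rational \emph{weights}. In our reductions the weights are polynomially bounded and have a fixed common denominator.

Let $\Gamma^*$ be the finite set of functions, other than the constant $-\infty$, obtained from functions in $\Gamma$ by identifying and permuting arguments. An instance with a constraint that is identically $-\infty$ has no peaks. Every other instance can be written over $\Gamma^*$ so that the variables within each scope are distinct, and we always assume that this has been done. We write $\dom\Gamma=\{\dom f: f\in\Gamma^*\}$, and we let $K$ denote the largest arity in~$\Gamma$.

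Suppose that $\Gamma$ is finite-valued. Let $\sigma_{[v\to a]}$ be the assignment obtained from $\sigma$ by giving $v$ the value~$a$. The \emph{field} of $v$ under $\sigma$ is the function
\[
h_v^\sigma(a)=\sum_{c\ni v} f_c(\sigma_{[v\to a]}),\qquad a\in D,
\]
where the sum is over the constraints whose scope contains~$v$. Thus $\sigma$ is a peak if and only if $\sigma(v)$ is the unique maximiser of $h_v^\sigma$ for every~$v$. We say that $\Gamma$ is \emph{unimodal} if no instance has more than one peak.

\subsection{Boolean functions and relations}

In this subsection $D=\{0,1\}$. A relation is \emph{affine} if it is the solution set of a linear system over~$\mathbb{F}_2$. Affine relations are closed under taking the coordinatewise sum of three tuples. A relation is in $\IM$ if it is a conjunction of constraints of the forms $x_i\leq x_j$, $x_i=0$ and $x_i=1$. Such relations are closed under coordinatewise $\wedge$ and~$\vee$. Both classes are preserved by identifying variables and by exchanging the roles of $0$ and~$1$. A \emph{product} is a Cartesian product of unary relations.

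Let $f\in\Gamma^*$. For $x\in\dom f$, the \emph{margin} $\mu_if(x)\in\mathbb{Q}\cup\{\infty\}$ is the amount by which $f$ decreases when position $i$ of $x$ is flipped. The margin of a variable in a feasible assignment is the sum of its margins over all constraints. A feasible assignment is a peak if and only if every variable has positive margin.

A \emph{context} of position $i$ is an assignment $y$ to the other positions that can be completed to a tuple in $\dom f$. If both completions are in $\dom f$ then $y$ is \emph{open}, and its \emph{slope} is $f(y,1)-f(y,0)$, where position $i$ is written last. Otherwise $y$ \emph{forces} the one value that it allows. A position is
\begin{itemize}
\item \emph{pinned to $c$} if all of its contexts force $c$;
\item \emph{rigid} if none of its contexts is open;
\item \emph{free} if all of its contexts are open and have the same slope;
\item \emph{idle} if it is free with slope $0$.
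\end{itemize}
The value $c$ is \emph{pinnable} if some position of some function in $\Gamma^*$ is pinned to~$c$.

\begin{definition}
The language $\Gamma$ is \emph{rising} if the following holds for all $f\in\Gamma^*$ and $x\in\dom f$.
\begin{itemize}
\item If $0$ is not pinnable, then $\sum_{i:x_i=0}\mu_if(x)\leq0$.
\item If $0$ is pinnable, then $\mu_if(x)\leq0$ for every unpinned position $i$ with $x_i=0$.
\end{itemize}
It is \emph{falling} if the same holds with $0$ and $1$ exchanged, and it is \emph{one-sided} if it is rising or falling.
\end{definition}

\begin{definition}
\label{def:regular}
The language $\Gamma$ is \emph{regular} if the positions of the functions in $\Gamma^*$ satisfy one of the following conditions.
\begin{enumerate}[(R1)]
\item Every position is rigid or free.
\item At every position that is not idle, all slopes are positive.
\item At every position that is not idle, all slopes are negative.
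\end{enumerate}
\end{definition}

\subsection{The complexity of counting}
\label{sec:facts}

We follow Dyer, Goldberg, Greenhill and Jerrum~\cite{DGGJ}. A \emph{randomised approximation scheme} for a function $Z$ takes an instance $x$ and a tolerance $\varepsilon$, and with probability at least $3/4$ returns a number within a factor $e^{\varepsilon}$ of $Z(x)$. It is an \emph{FPRAS} if it runs in time polynomial in $|x|$ and $1/\varepsilon$. We write $Z\APred Z'$ if $Z$ has an FPRAS that uses a randomised approximation scheme for $Z'$ as an oracle, calling it with inverse-polynomial tolerances. We write $Z\APeq Z'$ if there are reductions in both directions. A \emph{parsimonious} reduction, which preserves the answer exactly, serves for both exact and approximate counting. Completeness for $\numP$ refers to polynomial-time Turing reductions.

Besides Theorems~\ref{thm:csp} and~\ref{thm:GJ}, we use three known facts.
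\begin{enumerate}[(F1)]
\item Every problem in $\numP$ is AP-reducible to $\SAT$, and $\SAT$ has an FPRAS that uses an oracle for an $\NP$-complete problem~\cite{VV,DGGJ}.
\item For every constant $C$, it is $\NP$-hard to approximate the size $\alpha(G)$ of a largest independent set of a graph $G$ within a factor of~$C$~\cite{FGLSS,ALMSS}.
\item A \emph{Mal'tsev operation} is a ternary operation $m$ with $m(a,b,b)=m(b,b,a)=a$ for all $a$ and~$b$. If a relation $R$ on a finite domain is not closed under the coordinatewise application of any Mal'tsev operation, then $\numCSP{\{R\}}$ is $\numP$-complete~\cite{BD}.
\end{enumerate}

\section{Our main results}

The first theorem applies to every finite domain.

\begin{theorem}
\label{thm:finite}
Let $\Gamma$ be a finite-valued language on a finite domain, and let $k\geq1$.
\begin{itemize}
\item If $\Gamma$ is unimodal then $\kPeaks{\Gamma}$ is in $\FP$.
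\item Otherwise $\kPeaks{\Gamma}$ is $\numP$-complete and $\kPeaks{\Gamma}\APeq\SAT$. Moreover, it is $\NP$-hard to approximate the logarithm of the number of $k$-peaks within any constant factor, even on instances that have at least two $k$-peaks.
\end{itemize}
It is decidable whether a given finite-valued language is unimodal.
\end{theorem}

A unimodal language need not have an obvious candidate for its peak. For example, let $D=\{+,-,\circ,\bullet\}$, and let $s$ take the values $1,-1,0,0$ on these four elements. Consider the language containing $s$, $-s$ and
\[
f(x,y)=s(x)s(y)+3(1-|s(y)|).
\]
The values $\circ$ and $\bullet$ are always tied, so a peak uses only $+$ and~$-$. Suppose that two peaks differ exactly on the set $S\neq\emptyset$, and that $e$ binary constraints have both variables in~$S$. If $v\in S$ occurs $d_v$ times as the second argument of a binary constraint, then $h_v(+)$ differs by more than $6d_v$ between the two peaks. These differences total at most~$4e$, while $\sum_{v\in S}d_v\geq e$. This is a contradiction, so the language is unimodal. Nevertheless, values can be passed along a chain of $f$-constraints with decreasing weights.

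The second theorem allows hard constraints.

\begin{theorem}
\label{thm:boolean}
Let $\Gamma$ be a language on the domain $\{0,1\}$.
\begin{itemize}
\item If $\Gamma$ is one-sided, or if $\Gamma$ is regular and $\dom\Gamma$ is affine, then $\Peaks{\Gamma}$ is in $\FP$.
\item Otherwise, if $\Gamma$ is regular and $\dom\Gamma\subseteq\IM$, then $\Peaks{\Gamma}$ is $\numP$-complete and $\Peaks{\Gamma}\APeq\BIS$.
\item In all other cases $\Peaks{\Gamma}$ is $\numP$-complete and $\Peaks{\Gamma}\APeq\SAT$.
\end{itemize}
\end{theorem}

To recover the setting of Theorem~\ref{thm:GJ}, replace each relation $R\in\Delta$ by the function that equals $\sum_ix_i$ on $R$ and $-\infty$ elsewhere. Once unconstrained variables are removed, the peaks are the locally maximal satisfying assignments. This language satisfies (R2), and it is one-sided exactly when every relation in $\Delta$ is essentially monotone.

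Now consider the function that equals $x-y$ when $x\leq y$ and $-\infty$ otherwise. It is neither one-sided nor regular. So counting its peaks is $\SAT$-equivalent, although counting its feasible assignments is $\BIS$-equivalent. If each variable occurs only as a first argument or only as a second argument, its peaks are the maximal independent sets of a bipartite graph. Thus the increase in complexity found in~\cite{GGL} does occur for unrestricted valued CSPs.

\section{Other notions of optimality}

Peaks are \emph{strict} local optima, and strictness is essential to our proofs. Local search usually allows ties~\cite{JPY}. The two notions agree in the setting of~\cite{GJ}, and whenever neighbouring feasible assignments have different values. In general they differ. If all finite values are~$0$, for instance, then every feasible assignment is a non-strict local optimum, so classifying that version would include classifying approximate $\#\mathsf{CSP}$ on all domains. We do not classify it here. For Boolean weighted constraints, Chapdelaine and Creignou~\cite{CC} classified the complexity of \emph{finding} a non-strict local optimum. Flor\'een and Orponen~\cite{FO} showed that counting the stable states of a Hopfield network is $\numP$-complete.

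\emph{Global} optimisation of finite-valued CSPs has a dichotomy on all finite domains, due to Thapper and \v{Z}ivn\'y~\cite{TZ}. Its boundary differs from ours. The function that rewards agreement between two variables is trivial to maximise, but it is not unimodal. Optimality with respect to set inclusion is different again, and can lead to counting problems above~$\numP$~\cite{DHK}.

Peaks are also the strict pure Nash equilibria of the game in which each variable receives the values of its own constraints. Our linear program imposes the inequalities that define a correlated equilibrium~\cite{Aumann} on the local marginals of the basic relaxation used in~\cite{TZ}. Realising local marginals by a true assignment of another instance is familiar from the study of graph covers~\cite{Vontobel}.

\section{Proofs}

Theorem~\ref{thm:finite} follows from (F1) and the next four lemmas. In the unimodal case, note that every $k$-peak is a peak, so it is enough to find the peak and test it.

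\begin{lemma}
\label{lem:lp}
If $\Gamma$ is finite-valued and unimodal, then there is a polynomial-time algorithm that finds the peak of an instance or reports that it has none.
\end{lemma}

\begin{lemma}
\label{lem:decide}
It is decidable whether a finite-valued language is unimodal.
\end{lemma}

\begin{lemma}
\label{lem:hard}
If $\Gamma$ is finite-valued and not unimodal, then $\Peaks{\Gamma}$ is $\numP$-hard and $\SAT\APred\Peaks{\Gamma}$. On instances with at least two peaks, it is $\NP$-hard to approximate the logarithm of the number of peaks within any constant factor.
\end{lemma}

\begin{lemma}
\label{lem:radius}
If $\Gamma$ is finite-valued, then $\Peaks{\Gamma}$ reduces parsimoniously to $\kPeaks{\Gamma}$.
\end{lemma}

Theorem~\ref{thm:boolean} follows from (F1), Theorem~\ref{thm:csp} and the following three lemmas about Boolean languages.

\begin{lemma}
\label{lem:onesided}
If $\Gamma$ is one-sided then $\Peaks{\Gamma}$ is in $\FP$.
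\end{lemma}

\begin{lemma}
\label{lem:regular}
Let $\Gamma$ be regular. If $\dom\Gamma$ is affine then $\Peaks{\Gamma}$ is in $\FP$. If $\dom\Gamma\subseteq\IM$ then $\Peaks{\Gamma}\APred\BIS$.
\end{lemma}

\begin{lemma}
\label{lem:boolhard}
Suppose that $\Gamma$ is not one-sided, and that $\Gamma$ is not regular or $\dom\Gamma$ is not affine. Then $\numCSP{\Delta}$ reduces parsimoniously to $\Peaks{\Gamma}$ for some finite $\Delta\supseteq\dom\Gamma$. If $\Gamma$ is not regular, then $\Delta$ can be chosen so that it is neither affine nor contained in~$\IM$.
\end{lemma}

\subsection{Proofs of the easiness lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:lp}]
Let $I$ be an instance. A \emph{fractional assignment} consists of non-negative rationals $p_v(a)$, for each variable $v$ and value~$a$, and $\lambda_c(x)$, for each constraint $c$ and assignment $x$ to its scope. We require that
\[
\sum_ap_v(a)=1\qquad\text{and}\qquad\sum_{x:x_v=a}\lambda_c(x)=p_v(a)\quad\text{whenever $c\ni v$}.
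\]
For $a\neq b$, define the linear form
\[
m(v,a,b)=\sum_{c\ni v}\ \sum_{x:x_v=a}\lambda_c(x)\bigl(f_c(x)-f_c(x_{[v\to b]})\bigr).
\]
It vanishes when $p_v(a)=0$. A \emph{fractional peak} is a fractional assignment with $m(v,a,b)>0$ whenever $p_v(a)>0$ and $b\neq a$. Every peak gives a fractional peak whose entries are $0$ and~$1$.

We claim that if $I$ has a peak $\sigma$, then every fractional peak has $p_v(\sigma(v))=1$ for all~$v$. Given a fractional peak, form an instance $J$ whose variables are the pairs $(v,a)$ with $p_v(a)>0$. For each $c$ and $x$ with $\lambda_c(x)>0$, apply $f_c$ with weight $\lambda_c(x)$ to the variables $(v,x_v)$, where $v$ ranges over the scope of~$c$. Consider two assignments of~$J$.
\begin{itemize}
\item Give each variable $(v,a)$ the value $a$. Changing this variable to $b$ decreases the value of the assignment by $m(v,a,b)>0$, so this is a peak.
\item Give each variable $(v,a)$ the value $\sigma(v)$. The field of $(v,a)$ is then $p_v(a)h_v^\sigma$, so this is also a peak.
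\end{itemize}
Since $\Gamma$ is unimodal, the two assignments are equal. This proves the claim.

The algorithm maintains a set $L$ of pairs $(v,a)$, which initially contains all pairs. Let $Q(L)$ be the set of fractional assignments in which $p$ is supported on $L$ and all the forms $m$ are non-negative. If there are $(v,a)\in L$ and $b\neq a$ such that no point of $Q(L)$ has $m(v,a,b)>0$, delete $(v,a)$ from $L$ and repeat. Each test is a linear program of polynomial size. When no deletion is possible, check whether $L=\{(v,\sigma(v)):v\in V\}$ for a peak~$\sigma$. If so, output~$\sigma$. If not, report that there is no peak.

To see that this is correct, suppose that $I$ has a peak $\sigma$. By induction, its fractional assignment stays in $Q(L)$ and none of its pairs is deleted. At the end, for each $(v,a)\in L$ and each $b\neq a$, some point of $Q(L)$ has $m(v,a,b)>0$. The average of these points is a fractional peak whose support is exactly~$L$. By the claim, $L$ consists of the pairs $(v,\sigma(v))$.
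\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decide}]
We show that if some instance $H$ has distinct peaks $\sigma$ and $\tau$, then some instance with at most $K|D|^2$ variables has two peaks. The \emph{type} of a variable $v$ of $H$ is $(\sigma(v),\tau(v))$. Take $K$ new variables for each type that occurs. For each constraint of~$H$, consider all ways of replacing its variables by distinct new variables of the same types. Include all the resulting constraints, with equal weights that sum to~$1$.

Give every new variable the first coordinate of its type. By symmetry, the field of a new variable of type $(a,b)$ is $K^{-1}\sum_vh_v^\sigma$, where the sum is over the variables of $H$ of that type. Its unique maximiser is~$a$, so this assignment is a peak. The second coordinates give another peak in the same way.

On a bounded set of variables there are finitely many possible constraints and finitely many pairs of assignments. For each pair, the condition that both are peaks is a system of strict linear inequalities in the non-negative weights of the constraints. Its solvability is decidable.
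\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:onesided}]
By symmetry we may assume that $\Gamma$ is rising. If $0$ is not pinnable, then in any feasible assignment the margins of the variables with value $0$ have a non-positive sum. So only the all-$1$ assignment can be a peak. If $0$ is pinnable, then a variable with value $0$ has non-positive margin unless it occurs in a position that is pinned to~$0$. So the only candidate gives $0$ to the variables in such positions and $1$ to all others. In either case we test the candidate.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
Suppose that (R1) holds. A variable that occurs in a rigid position always has infinite margin. Let $U$ be the set of the other variables. Feasibility does not depend on the values of~$U$, and each $v\in U$ has a fixed total slope. If one of these totals is $0$, there are no peaks. Otherwise each $v\in U$ has positive margin at exactly one of its values. The number of peaks is then the number of feasible assignments divided by $2^{|U|}$, and Theorem~\ref{thm:csp} applies.

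Suppose that (R2) holds. If some variable occurs in no position that is not idle, then its margin is $0$ and there are no peaks. Otherwise a variable with value $1$ always has positive margin. A variable with value $0$ has positive margin exactly when flipping it destroys feasibility. The peaks are therefore the locally maximal satisfying assignments of an instance over $\dom\Gamma$, and Theorem~\ref{thm:GJ} applies. Case (R3) follows by exchanging $0$ and~$1$.
\end{proof}

\subsection{Probes}

In this subsection $\Gamma$ is finite-valued. Fix an instance $H$ with variable set $W$ whose set $\PP$ of peaks has at least two elements. We will treat $\PP$ as the domain of an ordinary CSP.

\begin{definition}
Let $v\in W$ and let $w_1,\ldots,w_r$ be positive rationals. The \emph{probe} $[v;w_1,\ldots,w_r]$ is the relation
\[
\Bigl\{(\rho_1,\ldots,\rho_r)\in\PP^r:\ \sum_{j=1}^rw_jh_v^{\rho_j}\text{ has a unique maximiser}\Bigr\}.
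\]
\end{definition}

Every probe contains all constant tuples $(\rho,\ldots,\rho)$, because $\rho$ is a peak.

\begin{lemma}
\label{lem:probe}
If $\Delta$ is a finite set of probes, then $\numCSP{\Delta}$ reduces parsimoniously to $\Peaks{\Gamma}$.
\end{lemma}

\begin{proof}
Take an instance of $\numCSP{\Delta}$ with variable set $X$. For every $x\in X$ and $v\in W$, add the unary constraint $[v;1]$ on~$x$. This does not change the solutions.

We build an instance $I$ over~$\Gamma$. For each $x\in X$, take a copy $H_x$ of $H$ with all its weights multiplied by a large integer~$M$. For each constraint $[v;w_1,\ldots,w_r](x_1,\ldots,x_r)$, take a new variable~$\ell$. For each $j$ and each constraint of $H$ containing~$v$, add a copy of that constraint with its weight multiplied by~$w_j$. In this copy $v$ is replaced by~$\ell$, and the other variables are taken from $H_{x_j}$.

Let $\sigma$ be an assignment of $I$, and let $\sigma_x$ be its restriction to~$H_x$. The field of $\ell$ is $\sum_jw_jh_v^{\sigma_{x_j}}$. The field of the copy of $u\in W$ in $H_x$ is $Mh_u^{\sigma_x}+g$, where $g$ comes from the added constraints. Any two values of $g$ differ by at most some $B$ that is polynomial in the input size and independent of~$M$. Let $\delta$ be the least positive difference between two values of a field of~$H$, under any assignment. Choose $M>B/\delta$.

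Suppose that $\sigma$ is a peak of~$I$. By the choice of $M$, each $\sigma_x(u)$ maximises $h_u^{\sigma_x}$. The new variable for the constraint $[u;1](x)$ has this same field, so the maximiser is unique. Hence $\sigma_x\in\PP$ for every~$x$. Since every new variable has a field with a unique maximiser, $(\sigma_x)_{x\in X}$ is a solution of the CSP instance, and it determines~$\sigma$.

Conversely, given a solution, put each $H_x$ in the specified peak and give each new variable its unique best value. Changing a variable of $H_x$ loses at least $M\delta-B>0$, so we obtain a peak of~$I$.
\end{proof}

We cannot in general restrict a copy of $H$ to two chosen peaks. The next lemma avoids the need to do so.

\begin{lemma}
\label{lem:ternary}
There is a relation $N\subseteq\PP^3$, defined by a conjunction of probes, with the following properties.
\begin{enumerate}[(i)]
\item For some $\rho\neq\tau$, it contains $(\rho,\rho,\rho)$, $(\rho,\tau,\rho)$ and $(\rho,\rho,\tau)$.
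\item For all $\rho\neq\tau$, it does not contain $(\rho,\tau,\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $A\subseteq\PP^2$ \emph{admissible} if it is an intersection of finitely many binary probes and contains a pair of distinct peaks. The empty intersection $\PP^2$ is admissible. Let $A$ be an admissible relation that is minimal under inclusion.

Consider $(\rho,\tau)\in A$ with $\rho\neq\tau$, and choose $v$ with $\rho(v)\neq\tau(v)$. Let
\[
\varphi(t)=\min_{b\neq\rho(v)}\Bigl((1-t)\bigl(h_v^\rho(\rho(v))-h_v^\rho(b)\bigr)+t\bigl(h_v^\tau(\rho(v))-h_v^\tau(b)\bigr)\Bigr).
\]
This function is continuous and piecewise linear, with $\varphi(0)>0>\varphi(1)$. Let $\theta\in(0,1)$ be its least positive zero, which is rational. The function $(1-t)h_v^\rho+th_v^\tau$ has a unique maximiser for $0\leq t<\theta$, and at least two maximisers for $t=\theta$. So the probe
\[
T_{\rho\tau}=[v;\,1-\theta,\,\theta/2,\,\theta/2]
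\]
does not contain $(\rho,\tau,\tau)$, whereas the probe $S=[v;\,1-\theta/2,\,\theta/2]$ contains $(\rho,\tau)$.

It follows that $A\cap S$ is admissible, so $A\subseteq S$ by minimality. Hence $T_{\rho\tau}$ contains $(\rho',\tau',\rho')$ and $(\rho',\rho',\tau')$ for \emph{every} pair $(\rho',\tau')\in A$. Define
\[
N(z,y,y')=A(z,y)\wedge A(z,y')\wedge\bigwedge_{(\rho,\tau)\in A,\ \rho\neq\tau}T_{\rho\tau}(z,y,y').
\]
Since $A$ contains all constant pairs, (i) holds for any pair of distinct peaks in~$A$. For (ii), the tuple $(\rho,\tau,\tau)$ is excluded either by $A$ or by $T_{\rho\tau}$.
\end{proof}

\subsection{Locks}

In this subsection $\Gamma$ is Boolean and may have hard constraints. A lock keeps the margin of a variable positive at both of its values. It plays the part of the maximality gadget of~\cite{GJ}, and the first step of our construction resembles the implementations in~\cite{DGJ,GJ}.

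\begin{definition}
A \emph{lock} is an instance $L$ with a distinguished variable $r$ such that the following hold.
\begin{enumerate}[(L1)]
\item For each $c\in\{0,1\}$, exactly one peak of $L$ gives $r$ the value~$c$.
\item Suppose that a feasible assignment is not a peak, but gives positive margin to all variables other than~$r$. Then the margin of $r$ is negative, and no context in $\Gamma^*$ forces the value that $r$ takes.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:lock}
Suppose that $\Gamma$ is not one-sided. Suppose also that some relation in $\dom\Gamma$ is not a product, or that some position in $\Gamma^*$ has two different slopes. Then $\Gamma$ has a lock.
\end{lemma}

\begin{proof}
Call a function $g$ \emph{available} if there is an instance with distinguished variables~$x$, and an assignment $\pi$ of its remaining \emph{private} variables, such that:
\begin{itemize}
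\item the value of $(x,\pi)$ is $ag(x)+b$, for constants $a>0$ and $b$; and
\item a feasible assignment $(x,\pi')$ gives all private variables positive margin if and only if $\pi'=\pi$.
\end{itemize}
We may use available functions to build a lock, taking fresh private variables for each use. Identifications and positive rational combinations of available functions are available. A \emph{bias towards $c$} is an available unary function with two finite values, of which the one at $c$ is strictly larger. For a non-constant tuple $x$, let $f_x(u,v)$ be obtained from $f$ by putting $u$ in the positions where $x$ is $0$, and $v$ in the others.

We can substitute a constant $c$ into a position of an available function in two situations.
\begin{enumerate}[(S1)]
\item \emph{The value $c$ is pinnable.} Let $f\in\Gamma^*$ have a position pinned to~$c$. If the all-$c$ tuple is in $\dom f$, then identifying all arguments gives a unary function whose only feasible value is~$c$. Otherwise $f_x$ has domain $\{01\}$ for any $x\in\dom f$. In both cases we obtain a private variable with value~$c$, and all the private variables involved have infinite margin.
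\item \emph{There is a bias towards $c$, and no context of the position forces $1-c$.} Put a private variable in the position, and apply a large multiple of the bias to it. Its margin is positive at $c$ and negative at $1-c$.
\end{enumerate}

Two kinds of available binary function are locks, with either argument as~$r$. The first kind has domain $\{00,11\}$ or $\{01,10\}$. The second kind is finite and satisfies $g(0,0)=g(1,1)\neq g(0,1)=g(1,0)$. If $\dom g$ contains $00$ and $11$ but not $01$, then $g(u,v)+g(v,u)$ is of the first kind. We may therefore assume the following.
\begin{equation}
\label{eq:star}
\text{\parbox{0.82\textwidth}{No available binary function has domain $\{01,10\}$, or has a domain that contains $00$ and $11$ but not $01$.}}
\end{equation}

\medskip\noindent\textbf{Step 1: the structure of the domains.}
We first show that \emph{if $1$ is not pinnable, then every relation in $\dom\Gamma$ is closed under changing a $1$ to a~$0$.} Let $f\in\Gamma^*$, and suppose that the all-$0$ tuple is not in $\dom f$. Then neither is the all-$1$ tuple, since otherwise identifying all arguments would pin~$1$. For $x\in\dom f$, the domain of $f_x$ is then $\{01\}$ or $\{01,10\}$, and both are excluded. So the all-$0$ tuple is in $\dom f$.

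If $0$ is not pinnable either, then the all-$1$ tuple is in $\dom f$ by symmetry. Any $x\notin\dom f$ would make $f_x$ violate~\eqref{eq:star}, so $f$ is finite everywhere. If $0$ is pinnable, suppose that $x\in\dom f$ becomes infeasible when its position $i$ is changed from $1$ to~$0$. Put $u$ in position~$i$, put $v$ in the other positions where $x$ is~$1$, and substitute $0$ elsewhere. The result violates~\eqref{eq:star}. This proves the statement, and the same statement holds with $0$ and $1$ exchanged.

Next suppose that both values are pinnable, and that an unpinned position $i$ of $f$ has a context forcing~$1$. Let $x\in\dom f$ complete this context. Choose $x'\in\dom f$ with $x'_i=0$ at minimum Hamming distance from~$x$. Substitute constants where $x$ and $x'$ agree, and put $u$ in position~$i$. Among the remaining positions, put $v$ where $x$ is $1$ and $v'$ where $x$ is~$0$. At least one of $v$ and $v'$ occurs, and $x'$ is the only feasible tuple with $u=0$.
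\begin{itemize}
\item If only $v$ occurs, then \eqref{eq:star} is violated.
\item Suppose that both occur. If $(u,v,v')=(1,1,1)$ is feasible, then substituting $v'=1$ violates~\eqref{eq:star}. If it is not, then identifying $u$ and $v$ violates~\eqref{eq:star}.
\end{itemize}
So only $v'$ occurs, and by \eqref{eq:star} the domain is $\{01,10,11\}$. Symmetrically, a context forcing $0$ at an unpinned position gives a function with domain $\{00,01,10\}$. The sum of these two functions would violate~\eqref{eq:star}, so the two kinds of context do not both occur.

The hypotheses of the lemma are symmetric in $0$ and $1$. In all cases, we may therefore assume the following.
\begin{equation}
\label{eq:down}
\text{No unpinned position in $\Gamma^*$ has a context that forces $1$.}
\end{equation}

Suppose now that some $\dom f$ is not a product. Then an unpinned position $i$ has a context that forces~$0$, and so $0$ is pinnable by the first statement of this step. Let $x$ complete this context. Put $u$ in position $i$, put $v$ in the unpinned positions where $x$ is~$1$, and substitute the values of $x$ elsewhere. By~\eqref{eq:down}, and because $i$ is unpinned, $v$ occurs and the resulting available function has domain $\{00,01,10\}$.

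\medskip\noindent\textbf{Step 2: the value $0$ is pinnable, or there is a bias towards $0$.}
By~\eqref{eq:down}, we can now substitute $0$ into any position that is not pinned to~$1$. We claim that there is an available finite function $g$, of some arity~$m$, with
\begin{equation}
\label{eq:support}
\sum_{i=1}^m\mu_ig(1,\ldots,1)>0.
\end{equation}
Indeed, take $f$ and $x$ which show that $\Gamma$ is not falling. If $1$ is pinnable, substitute the values of $x$ into all positions but the offending one, which gives $m=1$. Otherwise substitute $0$ wherever $x$ is~$0$. The result is finite by~\eqref{eq:down}. Choose $g$ so that $m$ is as small as possible.

\emph{Case 1: $m\geq2$.} Then $1$ is not pinnable, so no context in $\Gamma^*$ forces~$1$. Sum $g$ over all permutations of its arguments, and let $G_j$ be the value of the sum on tuples with $j$ ones. By \eqref{eq:support}, $G_m>G_{m-1}$. Substituting zeros and using the minimality of~$m$ gives $G_j\leq G_{j-1}$ for $1\leq j<m$. Identifying all arguments gives $G_m\leq G_0$ for the same reason. Hence $G_{m-1}<G_0$, so substituting one zero and identifying the other arguments gives a bias towards~$0$. Add a small multiple of this bias to every argument. The new values satisfy
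\[
G'_0>G'_1>\cdots>G'_{m-1}<G'_m.
\]
An argument with value $1$ now has negative margin unless all arguments are~$1$. The two constant assignments are peaks. Take the first argument as~$r$. In any other assignment where the remaining arguments have positive margin, $r$ is the only argument with value~$1$, and its margin is negative. So this function is a lock.

\emph{Case 2: $m=1$.} Then $g$ is a bias towards~$1$. If some relation in $\dom\Gamma$ is not a product, take the function with domain $\{00,01,10\}$ from Step~1. Add a large multiple of $g$ to both arguments. Then $01$ and $10$ are peaks, and at $00$ both margins are negative. This is a lock.

Otherwise all relations in $\dom\Gamma$ are products. By (S1) and (S2), we can then substitute any value that a position is able to take. Since $\Gamma$ is not rising, some unpinned position has positive margin at value $0$ in some tuple. Substituting the rest of that tuple gives a bias towards~$0$. By hypothesis some position has two different slopes. Its contexts form a product, so two contexts that differ in just one position have different slopes. Substituting their common values gives a finite function
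\[
\beta_0+\beta_1u+\beta_2v+Juv\qquad\text{with }J\neq0.
\]
Adding multiples of the two biases turns this into $J(uv-u/2-v/2)$ plus a constant. This is a lock of the second kind.

\medskip\noindent\textbf{Step 3: the value $0$ is not pinnable, and there is no bias towards $0$.}
By Step~1, all relations in $\dom\Gamma$ are products, so \eqref{eq:down} also holds with $0$ and $1$ exchanged. If $1$ is pinnable or there is a bias towards~$1$, we apply Step~2 with the values exchanged.

Otherwise every $f\in\Gamma^*$ is finite, and takes the same value on the two constant tuples. Some $f$ is not constant, so some $g=f_x$ satisfies $g(0,0)=g(1,1)\neq g(0,1)$. If $g(0,1)+g(1,0)=2g(0,0)$, then $g$ is a constant plus a non-zero multiple of $v-u$. Making $v$ private would then give a bias, and there is none. So $g(u,v)+g(v,u)$ is a lock of the second kind.
\end{proof}

\subsection{Proofs of the hardness lemmas}

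\begin{proof}[Proof of Lemma~\ref{lem:hard}]
Let $H$ be an instance with $p\geq2$ peaks, and let $N$ be the relation of Lemma~\ref{lem:ternary}. By Lemma~\ref{lem:probe}, $\numCSP{\{N\}}$ reduces parsimoniously to $\Peaks{\Gamma}$.

Take $\rho\neq\tau$ as in property~(i). Any Mal'tsev operation maps the three tuples $(\rho,\tau,\rho)$, $(\rho,\rho,\rho)$, $(\rho,\rho,\tau)$ to $(\rho,\tau,\tau)$, which is not in~$N$. So $\Peaks{\Gamma}$ is $\numP$-hard by~(F3).

For approximation, let $G$ be a graph with $n\geq1$ vertices, and write $\alpha=\alpha(G)$. Form $G'$ by replacing each vertex by $n$ non-adjacent copies, and each edge by a complete bipartite graph. An independent set of $G'$ is specified by an independent set of $G$ and subsets of the corresponding copies. So the number $i(G')$ of independent sets satisfies
\[
2^{n\alpha}\leq i(G')\leq2^n2^{n\alpha}\leq2^{2n\alpha}.
\]

Consider the CSP instance with a variable $z$, a variable $y_u$ for each vertex $u$ of $G'$, and a constraint $N(z,y_u,y_{u'})$ for each edge $uu'$. Let $Z$ be its number of solutions. By~(i), each independent set gives a solution: put $y_u=\tau$ on the set, and give all other variables the value~$\rho$. Conversely, a solution is determined by the value of $z$ and by the sets $\{u:y_u=\tau'\}$, for the $p-1$ values $\tau'$ different from it. By~(ii), each of these sets is independent. Hence $i(G')\leq Z\leq p\,i(G')^{p-1}$, and therefore
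\[
n\alpha\leq\log_2Z\leq3p\,n\alpha.
\]
In particular $Z\geq2$. Since $p$ is a constant, a constant-factor approximation to $\log Z$ gives a constant-factor approximation to~$\alpha$, which is $\NP$-hard by~(F2). An approximation oracle for $\Peaks{\Gamma}$ can thus simulate an $\NP$ oracle, with its failure probability reduced by taking medians. By~(F1), $\SAT\APred\Peaks{\Gamma}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:radius}]
Let $I$ be an instance with $m$ constraints. Form $I'$ by replacing each variable by $M$ copies. Replace each constraint of arity $r$ by the $M^r$ constraints obtained by choosing a copy of each of its variables, and give each of these weight $M^{K-r}$.

Under any assignment of $I'$, all copies of a variable have the same field. In a peak they therefore have the same value. If $\sigma'$ gives every copy of $v$ the value $\sigma(v)$, then each such copy has field $M^{K-1}h_v^\sigma$. So the peaks of $I'$ correspond one-to-one to the peaks of~$I$.

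It remains to show that every peak of $I'$ is a $k$-peak when $M$ is large. Let $q$ be a common denominator of the values in~$\Gamma$, and let $\omega$ bound the difference between two values of any function in~$\Gamma$. Changing one variable of a peak of $I'$ loses at least $M^{K-1}/q$. When up to $k$ variables are changed, the loss equals the sum of the separate losses, except for the effect of constraints containing at least two changed variables. These constraints have total weight at most $mk^2M^{K-2}$. Each contributes an error of at most $(K+1)\omega$ times its weight. So the loss is positive provided that $M>mk^2(K+1)\omega q$. For the least such $M$, the instance $I'$ has polynomial size.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boolhard}]
We first check that Lemma~\ref{lem:lock} applies. If $\dom\Gamma$ is not affine, then it contains a relation that is not a product. If all its relations are products and $\Gamma$ is not regular, then a position that is neither rigid nor free has two different slopes. So $\Gamma$ has a lock~$L$.

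If $\Gamma$ is regular, let $\Delta=\dom\Gamma$. Otherwise we add one relation $T$, constructed as follows. We claim that some position $i$ of some $f\in\Gamma^*$ has a slope $s$ with two properties.
\begin{itemize}
\item The set $Y$ of open contexts with slope $s$ does not contain all the contexts of position~$i$.
\item Either $s=0$, or some position $j$ of some $g\in\Gamma^*$ has an open context $z$ whose slope $e$ has the opposite sign to~$s$.
\end{itemize}
If $\Gamma^*$ has slopes of both signs, this follows from the failure of (R1). If it does not, then the failure of (R2) and (R3) gives a position that has a slope $0$ but is not idle.

Take a variable $\ell$ and two copies of $f$, with $\ell$ in position $i$ and fresh variables in the other positions. If $s\neq0$, give both copies weight $|e|$, and add a copy of $g$ with weight $2|s|$, with $\ell$ in position $j$ and fresh variables elsewhere. If $s=0$, omit $g$, and ignore $z$ below. Let $T$ be the set of assignments to the fresh variables for which some value of $\ell$ is feasible and has positive margin. At most one value of $\ell$ can have this property.

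Let $y\in Y$, and let $y'\notin Y$ be another context of position~$i$. At $(y,y,z)$ the total slope of $\ell$ is~$0$. At each of $(y,y',z)$, $(y',y,z)$ and $(y',y',z)$, either the value of $\ell$ is forced or its total slope is non-zero. So $T$ contains these three tuples but not $(y,y,z)$, which is their sum over~$\mathbb{F}_2$. Thus $T$ is not affine.

If $\dom f\in\IM$, then $y\wedge y'$ is also a context. Replacing $y$ or $y'$ by it, according to whether it is in~$Y$, we may assume that $y$ and $y'$ are comparable. Then $(y,y,z)$ is the meet or the join of $(y,y',z)$ and $(y',y,z)$, so $T\notin\IM$. In all cases, $\Delta=\dom\Gamma\cup\{T\}$ is neither affine nor contained in~$\IM$.

Now take an instance of $\numCSP{\Delta}$ with variable set~$X$. Replace each constraint $\dom f$ by~$f$, and each $T$-constraint by a copy of the gadget above with its own variable~$\ell$. Let $B$ bound the sum of the absolute values of the finite margins that these constraints can give to one variable. Let $\delta$ be the least absolute value of a finite non-zero margin in~$L$, or $1$ if there is none. For each $x\in X$, add a copy of $L$ with $x$ as its distinguished variable, and multiply its weights by an integer $M>B/\delta$.

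Consider a peak of the resulting instance. In each copy of $L$, the variables other than $x$ have positive margin. If that copy were not at a peak of~$L$, then by (L2) it would give $x$ margin at most $-M\delta$, and all other margins of $x$ would be finite. This is impossible. So, by (L1), each copy of $L$ is determined by the value of~$x$. Feasibility and the positive margins of the variables $\ell$ show that the values on $X$ form a solution, and they determine the values of the variables~$\ell$.

Conversely, any solution extends to an assignment in which each copy of $L$ is at a peak and each $\ell$ has positive margin. Every $x\in X$ then has margin at least $M\delta-B>0$, so this assignment is a peak. The reduction is therefore parsimonious.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALMSS} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{J.~ACM}, 45:501--555, 1998.

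\bibitem{Aumann} R.~J.~Aumann. Subjectivity and correlation in randomized strategies. \emph{J.~Math.\ Econom.}, 1:67--96, 1974.

\bibitem{Bulatov} A.~A.~Bulatov. The complexity of the counting constraint satisfaction problem. \emph{J.~ACM}, 60(5):34, 2013.

\bibitem{BD} A.~A.~Bulatov and V.~Dalmau. Towards a dichotomy theorem for the counting constraint satisfaction problem. \emph{Inform.\ and Comput.}, 205:651--678, 2007.

\bibitem{CC} P.~Chapdelaine and N.~Creignou. The complexity of Boolean constraint satisfaction local search problems. \emph{Ann.\ Math.\ Artif.\ Intell.}, 43:51--63, 2005.

\bibitem{Conservative} X.~Chen, M.~Dyer, L.~A.~Goldberg, M.~Jerrum, P.~Lu, C.~McQuillan and D.~Richerby. The complexity of approximating conservative counting CSPs. \emph{J.~Comput.\ System Sci.}, 81:311--329, 2015.

\bibitem{CH} N.~Creignou and M.~Hermann. Complexity of generalized satisfiability counting problems. \emph{Inform.\ and Comput.}, 125:1--12, 1996.

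\bibitem{DHK} A.~Durand, M.~Hermann and P.~G.~Kolaitis. Subtractive reductions and complete problems for counting complexity classes. \emph{Theoret.\ Comput.\ Sci.}, 340:496--513, 2005.

\bibitem{DGGJ} M.~Dyer, L.~A.~Goldberg, C.~Greenhill and M.~Jerrum. The relative complexity of approximate counting problems. \emph{Algorithmica}, 38:471--500, 2004.

\bibitem{DGJ} M.~Dyer, L.~A.~Goldberg and M.~Jerrum. An approximation trichotomy for Boolean \#CSP. \emph{J.~Comput.\ System Sci.}, 76:267--277, 2010.

\bibitem{DR} M.~Dyer and D.~Richerby. An effective dichotomy for the counting constraint satisfaction problem. \emph{SIAM J.~Comput.}, 42:1245--1274, 2013.

\bibitem{FGLSS} U.~Feige, S.~Goldwasser, L.~Lov\'asz, S.~Safra and M.~Szegedy. Interactive proofs and the hardness of approximating cliques. \emph{J.~ACM}, 43:268--292, 1996.

\bibitem{FO} P.~Flor\'een and P.~Orponen. On the computational complexity of analyzing Hopfield nets. \emph{Complex Systems}, 3:577--587, 1989.

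\bibitem{GGJ} A.~Galanis, L.~A.~Goldberg and M.~Jerrum. Approximately counting $H$-colorings is \#BIS-hard. \emph{SIAM J.~Comput.}, 45:680--711, 2016.

\bibitem{GGL} L.~A.~Goldberg, R.~Gysel and J.~Lapinskas. Approximately counting locally-optimal structures. \emph{J.~Comput.\ System Sci.}, 82:1144--1160, 2016.

\bibitem{GJ} L.~A.~Goldberg and M.~Jerrum. The complexity of counting locally maximal satisfying assignments of Boolean CSPs. \emph{Theoret.\ Comput.\ Sci.}, 634:35--46, 2016. arXiv:1509.03543.

\bibitem{JPY} D.~S.~Johnson, C.~H.~Papadimitriou and M.~Yannakakis. How easy is local search? \emph{J.~Comput.\ System Sci.}, 37:79--100, 1988.

\bibitem{LY} J.~Liu and Y.~Yin. Approximating \#BIS in $\exp(\widetilde O(n^{1/3}))$ time. arXiv:2611.06657, 2026.

\bibitem{TZ} J.~Thapper and S.~\v{Z}ivn\'y. The complexity of finite-valued CSPs. \emph{J.~ACM}, 63(4):37, 2016.

\bibitem{VV} L.~G.~Valiant and V.~V.~Vazirani. NP is as easy as detecting unique solutions. \emph{Theoret.\ Comput.\ Sci.}, 47:85--93, 1986.

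\bibitem{Vontobel} P.~O.~Vontobel. Counting in graph covers: a combinatorial characterization of the Bethe entropy function. \emph{IEEE Trans.\ Inform.\ Theory}, 59:6018--6048, 2013.

\end{thebibliography}

\end{document}
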